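\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inj}[1]{\|#1\|_{\mathrm{inj}}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\Tr}{Tr}

\title{Explicit tensors with small injective norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Random tensors have nearly the smallest possible injective norm. We study how to construct such tensors without randomness. For fixed local dimension $d$ and large order $p$, we give a deterministic algorithm, polynomial in the number of entries, that produces a unit tensor of squared injective norm $O(p^{1+\epsilon}d^{-p})$. The exponent of $p$ cannot be lowered below $1$. In particular, we obtain $p$-qubit states with geometric entanglement at least $p-(1+\epsilon)\log_2p-O(1)$. In order three, we give a formula for $n\times n\times n$ sign tensors of injective norm at most $10n^{2/3}$. This does not reach the order $n^{1/2}$ of random signs, but it passes the barrier $n^{3/4}$ for multiplicative spectral certificates. The same formula gives explicit subspaces of $\C^{d_1}\otimes\C^{d_2}$, of any dimension at least $d_2\sqrt{d_1}$ when $d_1\le d_2$, whose largest Schmidt coefficient is optimal up to an absolute constant.
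\end{abstract}

\maketitle

\smallskip

\noindent\emph{Keywords and phrases:} Injective norm, Explicit constructions, Derandomization, Geometric entanglement, Entangled subspaces, Elliptic quadrics

\tableofcontents

\section{Introduction}

This paper is about constructing tensors that are almost orthogonal to every rank-one tensor. Most tensors have this property \cite{GFE09,AS17,DM26}, but examples are hard to exhibit. One difficulty is that the injective norm is NP-hard to compute \cite{HL13}, so there is no general efficient test for a candidate. We therefore build tensors whose structure certifies the bound, using two mechanisms. The first is a high moment of the tensor, which can be computed exactly on a small block and used to choose its entries one at a time. The second is a positivity property of Pauli matrices, which lets us discard large error terms because of their sign. The first mechanism solves the construction problem in large order, up to a factor $p^\epsilon$. The second solves it, up to a constant, in a range of formats of order three, and gives partial progress in the cubic format.

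\subsection{Problem set-up and notions of explicitness}

We identify $T\in\C^{d_1}\otimes\cdots\otimes\C^{d_p}$ with the multilinear form
\[
T(x_1,\dots,x_p)=\sum_{i_1,\dots,i_p}T_{i_1,\dots,i_p}(x_1)_{i_1}\cdots(x_p)_{i_p}.
\]
For $T\neq0$, set
\[
\inj{T}=\max_{\|x_1\|=\dots=\|x_p\|=1}|T(x_1,\dots,x_p)|,\qquad
\rho(T)=\frac{\inj{T}}{\hs{T}}.
\]
The maximum is always over complex vectors. Our constructions have real entries, so their upper bounds also hold for the real injective norm. The \emph{geometric entanglement} of the state $T/\hs{T}$ is $-2\log_2\rho(T)$ \cite{WG03}. The problem is to make $\rho(T)$ as small as possible in one of the following senses.

\begin{definition}
A family of tensors is \emph{explicit} if a deterministic algorithm lists the entries of each member in time polynomial in their number $N=d_1\cdots d_p$. It is \emph{strongly explicit} if any single entry can be computed deterministically in time polynomial in $\log N$.
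\end{definition}

\subsection{Results}

\begin{theorem}\label{thm:summary}
\textbf{(Summary of the main theorems)}
\begin{enumerate}
\item[a.] For fixed $d\ge2$ and $\epsilon>0$, there are explicit $T_p\in(\C^d)^{\otimes p}$ with $\rho(T_p)^2=O(p^{1+\epsilon}d^{-p})$ (Theorem \ref{thm:large-order}). The exponent $1$ is optimal.
\item[b.] There are strongly explicit $n\times n\times n$ tensors with entries $\pm1$ and injective norm at most $10n^{2/3}$ (Theorem \ref{thm:cubic}).
\item[c.] If $d_1\le d_2$ and $d_2\sqrt{d_1}\le d_3\le d_1d_2$, there are explicit tensors of format $d_1\times d_2\times d_3$ with $\rho^2\le43/(d_1d_2)$ (Theorem \ref{thm:subspaces}). This is optimal up to the constant.
\end{enumerate}
\end{theorem}

Part a is explicit, but we do not obtain it strongly explicitly, and the degree of its running time depends on $d$ and $\epsilon$. Part b falls short of the optimal order $n^{1/2}$.

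\subsection{Context}

\noindent{\bf Highly entangled states.}
Gross, Flammia and Eisert \cite{GFE09} showed that a random $p$-qubit state has geometric entanglement $p-O(\log p)$, and that states this entangled are useless as resources for measurement-based computation. For a random state, $d^p\rho^2$ has order $p\log p$; see \cite{AS17}, and \cite{DM26} for explicit constants in the upper bound. Low \cite{Low09} reduced the randomness needed for near-maximal entanglement by using designs. The extremal problem and concrete examples are studied in \cite{DFLW17,DeMa18}. The determinant gives an explicit bound $d^p\rho^2\le e^{O(p/\log p)}$, and a routine blockwise derandomization gives $p^{O(\log p)}$ (Appendix \ref{app:comparison}). Part a reaches the range $p-O(\log p)$ of \cite{GFE09} in deterministic polynomial time, with a coefficient of the logarithm arbitrarily close to the optimal one.\\

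\noindent{\bf Pseudorandom tensors.}
Hadamard matrices are explicit sign matrices of minimal operator norm. No comparable construction is known in order three. The same difficulty appears for the second eigenvalue of hypergraphs \cite{FW95}. The usual spectral method certifies a bound of about $n^{3/4}$ for random tensors with entries of unit size \cite{HSS15}, and it cannot do better on any sign tensor (Appendix \ref{app:comparison}). Part b improves on this by the factor $n^{1/12}$. We know of no published explicit family with a power saving.\\

\noindent{\bf Entangled subspaces.}
Every vector in a random subspace of moderate dimension is highly entangled \cite{HLW06}. This is the basis of the counterexamples of Hayden and Winter to multiplicativity of output norms \cite{HW08}. Part c matches the largest Schmidt coefficient of a random subspace, up to a constant, whenever the relative dimension is at least $d_1^{-1/2}$.

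\subsection*{Organization of the paper}

Section \ref{sec:bounds} establishes the two general bounds. Sections \ref{sec:large-order}, \ref{sec:cubic} and \ref{sec:subspaces} use them to prove parts a, b and c. Appendix \ref{app:lower} contains the lower bound matching part a, and shows that the certificate behind part b cannot give a smaller exponent. Appendix \ref{app:comparison} reviews what earlier methods give.

\subsection*{Notations}

We write $\|\cdot\|$ for the Euclidean norm, $\op{\cdot}$ for the operator norm, and $\hs{\cdot}$ for the Euclidean norm of the entries of a matrix or tensor. For $m=2^L$, index the standard basis of $\C^m$ by $\F_2^L$. For $a=(u,v)\in\F_2^L\times\F_2^L$, the real Pauli matrix $W_a$ is the signed permutation matrix
\[
W_ae_x=(-1)^{v\cdot x}e_{x+u}.
\]
These $m^2$ matrices are pairwise orthogonal, and $\hs{W_a}^2=m$. They satisfy
\[
W_a^2=(-1)^{u\cdot v}I,\qquad W_aW_b=(-1)^{\omega(a,b)}W_bW_a,
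\]
where $\omega((u,v),(u',v'))=u\cdot v'+u'\cdot v$ is a nondegenerate form.

\section{Two deterministic upper bounds}\label{sec:bounds}

All our constructions rest on the next statement.

\begin{theorem}\label{thm:bounds}
\leavevmode
\begin{enumerate}
\item[a.] Let $d_1,\dots,d_p,k$ be positive integers and $M=\prod_{i=1}^p\binom{d_i+k}{k}$. A deterministic algorithm running in time $M^{O(1)}$ finds a tensor $S$ of format $d_1\times\dots\times d_p$, with entries $\pm1$, such that
\begin{equation}\label{eq:signs}
\inj{S}^2\le kM^{1/k}.
\end{equation}
\item[b.] Let $m=2^L$, $A\subseteq\F_2^{2L}$ and $\lambda\ge0$. Suppose that $\sum_{a\in A}\chi(a)\le\lambda$ for every nontrivial character $\chi$ of $\F_2^{2L}$. Then for all $c\in\C^A$,
\begin{equation}\label{eq:pauli}
\Big\|\sum_{a\in A}c_aW_a\Big\|_{\mathrm{op}}^2\le2\Big(\frac{|A|}{m}+\lambda\Big)\|c\|^2.
\end{equation}
\end{enumerate}
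\end{theorem}

The hypothesis of part b has no absolute value. Character sums may be large, provided they are negative.

\subsection{Proof of Theorem \ref{thm:bounds}: Choosing signs}

We use the following inequality of Dartois and McKenna \cite[Theorem 2.1(b)]{DM26}. If $u_1,\dots,u_p$ are independent and uniform on the unit spheres of $\C^{d_1},\dots,\C^{d_p}$, then every tensor $T$ satisfies
\begin{equation}\label{eq:moment}
\inj{T}^{2k}\le\prod_{i=1}^p\binom{d_i+k-1}{k}\;\E_u|T(u_1,\dots,u_p)|^{2k}.
\end{equation}
The product of binomial coefficients is at most $M$. So it suffices to find signs for which the moment is at most $k^k$.

List the $N=d_1\cdots d_p$ coordinates of $u_1\otimes\dots\otimes u_p$ as $w_1,\dots,w_N$, so that $\sum_\ell|w_\ell|^2=1$. Let $\xi_1,\dots,\xi_N$ be independent uniform signs. For fixed signs $\sigma_1,\dots,\sigma_j$, define
\[
Z=\sum_{\ell\le j}\sigma_\ell w_\ell+\sum_{\ell>j}\xi_\ell w_\ell,\qquad
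\Phi(\sigma_1,\dots,\sigma_j)=\E_u\E_\xi|Z|^{2k}.
\]

\noindent{\it The initial value.}
Every monomial in the $\xi_\ell$ has a nonnegative expectation, which is at most that of the same monomial in independent standard real Gaussians $g_\ell$. Expanding the power therefore gives
\[
\E_\xi\Big|\sum_\ell\xi_\ell w_\ell\Big|^{2k}\le\E_g\Big(\sum_\ell g_\ell|w_\ell|\Big)^{2k}=(2k-1)!!\le k^k,
\]
where the last step is the arithmetic-geometric mean inequality. Thus $\Phi(\emptyset)\le k^k$.\\

\noindent{\it The choice of signs.}
The number $\Phi(\sigma_1,\dots,\sigma_j)$ is the average of $\Phi(\sigma_1,\dots,\sigma_j,\pm1)$. At each step we take a sign giving the smaller value. After $N$ steps we have a sign tensor $S$ with $\E_u|S(u_1,\dots,u_p)|^{2k}\le k^k$, and \eqref{eq:signs} follows.\\

\noindent{\it The running time.}
Note that $N\le M$ and $k\le M$. It remains to compute $\Phi$ exactly in time $M^{O(1)}$. Regard the coordinates of $u_1,\bar u_1,\dots,u_p,\bar u_p$ as $2p$ groups of formal variables. By independence,
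\begin{equation}\label{eq:generating}
\sum_{r,s\ge0}\frac{\E_\xi[Z^r\bar Z^s]}{r!\,s!}
=\prod_{\ell\le j}\exp\big(\sigma_\ell(w_\ell+\bar w_\ell)\big)\prod_{\ell>j}\cosh(w_\ell+\bar w_\ell).
\end{equation}
The $(r,s)$ term has degree $r$ in each $u_i$ and degree $s$ in each $\bar u_i$. We multiply the $N$ factors on the right one at a time, discarding monomials of degree greater than $k$ in any group. At most $M^2$ monomials remain.

Each partial product has the form of the left side, with $Z$ replaced by a partial sum. Its retained coefficients are therefore integers of absolute value at most $N^{2k}$, divided by $r!\,s!$ with $r,s\le k$. Hence we obtain the polynomial $\E_\xi[Z^k\bar Z^k]$ in $M^{O(1)}$ bit operations. We integrate it term by term, using the formula
\[
\E[u^\alpha\bar u^\beta]=\delta_{\alpha\beta}\,\frac{\alpha!\,(d-1)!}{(d+k-1)!},\qquad|\alpha|=|\beta|=k,
\]
for $u$ uniform on the unit sphere of $\C^d$. \qed

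\subsection{Proof of Theorem \ref{thm:bounds}: One-sided character sums}

Put $P_a=W_a$ if $W_a^2=I$, and $P_a=iW_a$ otherwise. The $P_a$ are Hermitian and unitary, with $\Tr(P_aP_b)=m\delta_{ab}$. Fix a unit vector $y\in\C^m$, and set
\[
\Pi=yy^*,\qquad \varphi(a)=\Tr(\Pi P_a),\qquad f(a)=\varphi(a)^2\ge0.
\]
Then $\Pi=m^{-1}\sum_b\varphi(b)P_b$. Because $\Pi$ has rank one,
\begin{equation}\label{eq:selfdual}
f(a)=\Tr(\Pi P_a\Pi P_a)=\frac1m\sum_b(-1)^{\omega(a,b)}f(b).
\end{equation}
We have $f(0)=1$, so \eqref{eq:selfdual} at $a=0$ gives $\sum_bf(b)=m$. Now sum \eqref{eq:selfdual} over $a\in A$. Since $f$ is nonnegative, only upper bounds on the character sums are needed:
\[
\sum_{a\in A}f(a)=\frac{|A|}{m}+\frac1m\sum_{b\neq0}f(b)\sum_{a\in A}(-1)^{\omega(a,b)}\le\frac{|A|}{m}+\lambda=:\beta.
\]
For a real vector $r=(r_a)_{a\in A}$, the matrix $\sum_ar_aP_a$ is Hermitian. By Cauchy--Schwarz, its norm is
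\[
\max_{\|y\|=1}\Big|\sum_{a\in A}r_a\varphi(a)\Big|\le\sqrt\beta\,\|r\|.
\]
Finally, write $\sum_ac_aW_a=\sum_a(r_a+ir'_a)P_a$, with $r,r'$ real and $\|r\|^2+\|r'\|^2=\|c\|^2$. The norm of this matrix is at most $\sqrt\beta(\|r\|+\|r'\|)\le\sqrt{2\beta}\,\|c\|$. \qed

\begin{remark}
The selection rule in part a is the method of conditional expectations \cite{ES73,AlSp16}. Bounds on a supremum by a high moment and a dimension count, of the type \eqref{eq:moment}, also appear in \cite{Bar02,Har13}. The identity \eqref{eq:selfdual} is well known. It underlies the quantum MacWilliams identities \cite{SL97} and stabilizer testing \cite{GNW21}. Combining it with positivity follows Delsarte's linear programming method \cite{Del73}.
\end{remark}

\section{Application: Tensors of large order}\label{sec:large-order}

\begin{theorem}\label{thm:large-order}
Fix $d\ge2$ and $\epsilon\in(0,1]$. There is a deterministic algorithm which, given $p\ge2$, runs in time $(d^p)^{O_{d,\epsilon}(1)}$ and outputs a nonzero tensor $T\in(\C^d)^{\otimes p}$ with integer entries such that
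\[
\rho(T)^2\le C_{d,\epsilon}\,\frac{p^{1+\epsilon}}{d^p}.
\]
Its geometric entanglement is thus at least $p\log_2d-(1+\epsilon)\log_2p-O_{d,\epsilon}(1)$.
\end{theorem}

\begin{remark}
By Proposition \ref{prop:lower}, no state has geometric entanglement above $p\log_2d-\log_2p+\log_2e$. So the theorem is sharp in the second-order term, up to $\epsilon$.
\end{remark}

Applying Theorem \ref{thm:bounds}a to all $p$ legs, with $k$ at least of order $p$, would take time $p^{\Omega(p)}$. We instead apply it to about $p/\log p$ legs and two auxiliary legs, and join copies of this block in a matrix product. Each block then costs only a constant factor, and the auxiliary dimension is paid for once. Building flat objects from products of bounded matrices is an old device, familiar from the Rudin--Shapiro polynomials \cite{Rud59}.

\begin{lemma}\label{lem:block}
Let $b\ge1$ and $D=\lceil4bd\log_2(bd)\rceil$. In time $2^{O(D)}$ one can find $D\times D$ matrices $(A_s)_{s\in[d]^b}$, with entries $\pm D^{-1/2}$, such that
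\[
\Big\|\sum_sx_sA_s\Big\|_{\mathrm{op}}^2\le32
\]
for every unit product vector $x\in(\C^d)^{\otimes b}$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:bounds}a with $b$ legs of dimension $d$, two legs of dimension $D$, and $k=D$. Since $bd\ge2$, we have $D+1\le(bd)^4$, and hence $(D+1)^{bd}\le2^D$. Therefore
\[
M=\binom{d+D}{D}^b\binom{2D}{D}^2\le(D+1)^{bd}\,16^D\le32^D.
\]
We obtain a sign tensor $S$ with $\inj{S}^2\le32D$. Set $(A_s)_{ij}=D^{-1/2}S_{s,i,j}$.
\end{proof}

We also need the Hilbert--Schmidt norm of the matrix product to be large. Transposing every second factor guarantees this, with no further condition on the block.

\begin{lemma}\label{lem:chain}
Let $(A_s)$ be as in Lemma \ref{lem:block} and let $t\ge2$ be even. For $i,j\in[D]$, define $T^{ij}\in(\C^d)^{\otimes tb}$ by
\[
T^{ij}_{s_1,\dots,s_t}=\big(A_{s_1}A_{s_2}^{\mathsf T}A_{s_3}A_{s_4}^{\mathsf T}\cdots A_{s_{t-1}}A_{s_t}^{\mathsf T}\big)_{ij}.
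\]
Then $\inj{T^{ij}}^2\le32^t$ for all $i,j$, and $\hs{T^{ij}}^2\ge d^{tb}/D$ for some $i,j$.
\end{lemma}

\begin{proof}
On a unit product vector, $T^{ij}$ evaluates to an entry of a product of $t$ matrices, each of norm at most $\sqrt{32}$. This proves the first claim.

For the second, give the real $D\times D$ matrices the inner product $\langle X,Y\rangle=D^{-1}\Tr(X^{\mathsf T}Y)$, so that $I$ is a unit vector. Consider the mutually adjoint maps
\[
\mathcal E(X)=d^{-b}\sum_sA_s^{\mathsf T}XA_s,\qquad \mathcal E^*(X)=d^{-b}\sum_sA_sXA_s^{\mathsf T}.
\]
Since $\hs{A_s}^2=D$, we have $\langle I,\mathcal E(I)\rangle=1$. Cauchy--Schwarz then gives $\langle I,\mathcal E^*\mathcal E(I)\rangle\ge1$.

Write $B$ for the matrix product in the statement. Summing $\Tr(BB^{\mathsf T})$ over $s_t$, then over $s_{t-1}$, and so on, we find
\[
\sum_{i,j}\hs{T^{ij}}^2=D\,d^{tb}\,\big\langle I,(\mathcal E^*\mathcal E)^{t/2}(I)\big\rangle
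\ge D\,d^{tb}\,\big\langle I,\mathcal E^*\mathcal E(I)\big\rangle^{t/2}\ge D\,d^{tb}.
\]
The first inequality is Jensen's, for the spectral measure of the positive semidefinite operator $\mathcal E^*\mathcal E$ at $I$. The sum has $D^2$ terms, so one of them is at least $d^{tb}/D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large-order}]
Choose
\[
t=2\Big\lceil\frac{\epsilon}{10}\log_2p\Big\rceil,\qquad b=\lceil p/t\rceil.
\]
Then $2\le t\le p$ and $p\le tb\le2p$. Moreover $32^t\le2^{10}p^\epsilon$ and $t\ge(\epsilon/5)\log_2p$. The dimension in Lemma \ref{lem:block} therefore satisfies
\begin{equation}\label{eq:D}
D\le5bd\log_2(bd)\le\frac{10pd\log_2(pd)}{t}\le\frac{50\,d\log_2(2d)}{\epsilon}\,p.
\end{equation}
Compute all the tensors $T^{ij}$ of Lemma \ref{lem:chain}, and keep one with the largest Hilbert--Schmidt norm. Fixing its last $tb-p$ indices gives $d^{tb-p}$ tensors of order $p$. Let $T$ be one of these with the largest Hilbert--Schmidt norm. Fixing indices cannot increase the injective norm, so
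\[
\inj{T}^2\le32^t,\qquad\hs{T}^2\ge\frac{d^p}{D}.
\]
Hence $\rho(T)^2\le2^{10}p^\epsilon D\,d^{-p}$, and \eqref{eq:D} gives the stated bound. Multiplying $T$ by $D^{t/2}$ makes its entries integers and leaves $\rho(T)$ unchanged.

By \eqref{eq:D}, the block is found in time $2^{O_{d,\epsilon}(p)}$. The remaining work consists of at most $d^{2p}$ products of $t$ sign matrices of size $D$, and comparisons of sums of squares. The total time is polynomial in $d^p$.
\end{proof}

\section{Application: Cubic tensors of order three}\label{sec:cubic}

\begin{theorem}\label{thm:cubic}
There is a strongly explicit family of tensors $T_n\in\{-1,1\}^{n\times n\times n}$, $n\ge1$, such that
\[
\inj{T_n}\le10\,n^{2/3}.
\]
Equivalently, $\rho(T_n)\le10\,n^{-5/6}$.
\end{theorem}

\begin{remark}
Testing against sign vectors shows that $T_n$ has correlation at most $10n^{-5/6}$ with every function of the form $f(i)g(j)h(k)$, where $f,g,h$ take values $\pm1$. Random signs give correlation $O(1/n)$.
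\end{remark}

To use Theorem \ref{thm:bounds}b, we need a set all of whose large nontrivial character sums are negative. Let $q\ge2$ be a power of two. On the four-dimensional $\F_q$-space $V=\F_q\times\F_q\times\F_{q^2}$, consider the elliptic quadratic form and its zero set
\[
Q(a_1,a_2,z)=a_1a_2+z^{q+1},\qquad A=\{a\in V:Q(a)=0\}.
\]
The following computation is classical in the theory of two-weight codes \cite{CK86}. We include it because the argument depends on the sign.

\begin{lemma}\label{lem:quadric}
We have $|A|=q^3-q^2+q$, so that $\frac34q^3\le|A|\le q^3$. For every nontrivial additive character $\chi$ of $V$,
\[
\sum_{a\in A}\chi(a)\in\{q,\;q-q^2\}.
\]
\end{lemma}

\begin{proof}
Let $\psi$ be a nontrivial additive character of $\F_q$. The polar form $B(a,b)=Q(a+b)+Q(a)+Q(b)$ is nondegenerate. So every character of $V$ is $\chi_b(a)=\psi(B(a,b))$ for a unique $b\in V$.

The norm map $z\mapsto z^{q+1}$ takes each nonzero value of $\F_q$ exactly $q+1$ times. For $\mu\in\F_q^*$, this gives
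\[
\sum_{a\in V}\psi(\mu Q(a))=\Big(\sum_{a_1,a_2}\psi(\mu a_1a_2)\Big)\Big(\sum_z\psi(\mu z^{q+1})\Big)=q\,\big(1-(q+1)\big)=-q^2.
\]
In characteristic two, $\mu Q(a)+B(a,b)=\mu Q(a+b/\mu)+Q(b)/\mu$. Consequently,
\[
\sum_{a\in A}\chi_b(a)=\frac1q\sum_{\mu\in\F_q}\sum_{a\in V}\psi\big(\mu Q(a)+B(a,b)\big)
=q^3\delta_{b,0}-q\sum_{\mu\neq0}\psi\big(Q(b)/\mu\big).
\]
The last sum is $q-1$ if $Q(b)=0$, and $-1$ otherwise. This gives both the size of $A$ and the character sums. Finally, $|A|-\frac34q^3=q(q/2-1)^2\ge0$.
\end{proof}

Put $m=q^2=2^L$, and identify $V$ with $\F_2^{2L}$ by any $\F_2$-linear isomorphism. We have $|A|/m\le q$, and Lemma \ref{lem:quadric} allows $\lambda=q$. Theorem \ref{thm:bounds}b therefore gives
\begin{equation}\label{eq:quadric-bound}
\Big\|\sum_{a\in A}c_aW_a\Big\|_{\mathrm{op}}\le2\sqrt q\,\|c\|\qquad\text{for all }c\in\C^A.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
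Let $q$ be the least power of two with $q^3\ge4n/3$. Then $q\ge2$, $q^3<32n/3$ and $|A|\ge n$. For $r$ a power of two, let $H_r=((-1)^{x\cdot y})_{x,y}$ be the Sylvester--Hadamard matrix of size $r$. Define
\[
M_a=(H_{q^2}W_a)\otimes H_q,\qquad a\in A.
\]
Since $W_a$ is a signed permutation matrix, $M_a$ is a $q^3\times q^3$ matrix with entries $\pm1$. For $a=(u,v)$, these entries are
\begin{equation}\label{eq:entries}
(M_a)_{(x,j),(x',j')}=(-1)^{x\cdot(x'+u)+v\cdot x'+j\cdot j'}.
\end{equation}
The matrix $r^{-1/2}H_r$ is unitary, so \eqref{eq:quadric-bound} implies
\[
\Big\|\sum_{a\in A}c_aM_a\Big\|_{\mathrm{op}}=q^{3/2}\Big\|\sum_{a\in A}c_aW_a\Big\|_{\mathrm{op}}\le2q^2\|c\|.
\]
Thus the tensor with slices $M_a$ has injective norm at most $2q^2$. Let $T_n$ be its restriction to the first $n$ indices on each leg. Then
\[
\inj{T_n}\le2(32n/3)^{2/3}<10\,n^{2/3}.
\]
It remains to check strong explicitness. The fields $\F_q\subset\F_{q^2}$ can be constructed deterministically in time polynomial in $\log q$ \cite{Sho90}. The set $A$ is enumerated by the points $(s,z^{q+1}/s,z)$ with $s\neq0$, followed by the points $(0,s,0)$. So \eqref{eq:entries} gives any entry in time polynomial in $\log n$.
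\end{proof}

\section{Application: Entangled subspaces}\label{sec:subspaces}

Identify $\C^{d_1}\otimes\C^{d_2}$ with the $d_1\times d_2$ matrices. For a nonzero subspace $U$, let
\[
h(U)=\max_{0\neq X\in U}\frac{\op{X}^2}{\hs{X}^2}
\]
be the largest squared Schmidt coefficient of a unit vector in $U$.

\begin{theorem}\label{thm:subspaces}
Let $d_1\le d_2$ and $d_2\sqrt{d_1}\le d_3\le d_1d_2$. One can explicitly construct $d_3$ pairwise orthogonal nonzero matrices, with entries in $\{0,\pm1\}$ and equal Hilbert--Schmidt norms, whose span $U\subseteq\C^{d_1}\otimes\C^{d_2}$ satisfies
\[
h(U)\le43\,\frac{d_3}{d_1d_2}.
\]
The tensor $T$ with these matrices as slices has $\rho(T)^2=h(U)/d_3\le43/(d_1d_2)$.
\end{theorem}

\begin{remark}
Both bounds are optimal up to the constant. Let $P$ be the projection onto any subspace $U$ of dimension $d_3$. Some matrix unit $E_{ij}$ has $\hs{PE_{ij}}^2\ge d_3/(d_1d_2)$. The matrix $X=PE_{ij}$ satisfies $\op{X}\ge X_{ij}=\hs{X}^2$, so $h(U)\ge d_3/(d_1d_2)$. Likewise, every tensor of this format has $\rho^2\ge1/(d_1d_2)$, because each of its $d_1d_2$ fibers along the third leg has norm at most the injective norm.
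\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:subspaces}]
Put $\delta=d_3/(d_1d_2)\ge d_1^{-1/2}$. If $\delta>3/32$, then $43\delta>1$, and any $d_3$ matrix units will do.

Otherwise, let $q\ge2$ be the largest power of two with $q\le3/(16\delta)$. Then $q^2\le\delta^{-2}\le d_1$. Hence $k_i=\lfloor d_i/q^2\rfloor$ satisfies $k_i\ge d_i/(2q^2)$ for $i=1,2$. With $A$ as in Section \ref{sec:cubic}, consider the matrices
\[
W_a\otimes E_{ij},\qquad a\in A,\ i\in[k_1],\ j\in[k_2],
\]
padded with zeros to size $d_1\times d_2$. They are pairwise orthogonal and have norm $q$. Their number is
\[
|A|k_1k_2\ge\frac{3q^3}{4}\cdot\frac{d_1d_2}{4q^4}=\frac{3d_1d_2}{16q}\ge d_3.
\]
Let $X=\sum_{a,i,j}c^{ij}_aW_a\otimes E_{ij}$, so that $\hs{X}=q\|c\|$. Take vectors $y=\sum_iy_i\otimes e_i$ and $z=\sum_jz_j\otimes e_j$. By \eqref{eq:quadric-bound} and Cauchy--Schwarz,
\[
|\langle y,Xz\rangle|\le2\sqrt q\sum_{i,j}\|c^{ij}\|\,\|y_i\|\,\|z_j\|\le2\sqrt q\,\|c\|\,\|y\|\,\|z\|.
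\]
Thus $\op{X}^2\le(4/q)\hs{X}^2$. Since $q>3/(32\delta)$, we have $4/q<43\delta$. Any $d_3$ of these matrices therefore span a suitable subspace. The formula for $\rho(T)$ follows because the slices are orthogonal and have equal norms.
\end{proof}

\appendix

\section{Lower bounds}\label{app:lower}

The first bound shows that the exponent in Theorem \ref{thm:large-order} is optimal. It is a direct use of Cauchy's estimate, included for completeness.

\begin{proposition}\label{prop:lower}
Every nonzero $T\in(\C^d)^{\otimes p}$ satisfies $\rho(T)^2\ge(d-1)p/(e\,d^p)$.
\end{proposition}

\begin{proof}
Assume $\inj{T}=1$, and fix $I=(i_1,\dots,i_p)\in[d]^p$. Take vectors $w_r\perp e_{i_r}$ with $\sum_r\|w_r\|^2=1$, and set
\[
F(\zeta)=T(e_{i_1}+\zeta w_1,\dots,e_{i_p}+\zeta w_p).
\]
On the unit circle, $|F|^2\le\prod_r(1+\|w_r\|^2)\le e$. Hence $|F'(0)|^2\le e$. Maximizing over the $w_r$ gives $\sum_J|T_J|^2\le e$, where $J$ runs over the $(d-1)p$ indices that differ from $I$ in exactly one place. Summing over $I$ yields $(d-1)p\,\hs{T}^2\le e\,d^p$.
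\end{proof}

In the cubic format $|A|=m=n$, multiplying the $W_a$ by a Hadamard matrix turns \eqref{eq:pauli} into the bound $\sqrt{2n(1+\lambda)}$ for a sign tensor. The next proposition shows that no choice of $A$ makes this smaller than a constant times $n^{2/3}$. Its proof is a third-moment argument, as in the Krein conditions for strongly regular graphs.

\begin{proposition}
Under the hypothesis of Theorem \ref{thm:bounds}b, the number $\theta=\max\{1,\lambda,|A|/m\}$ satisfies $|A|\le10\,\theta^3$.
\end{proposition}

\begin{proof}
Write $s=|A|$, so that $s\le\theta m$. We may assume $s\ge4\theta^2$. For nontrivial $\chi$, let $g(\chi)=\sum_{a\in A}\chi(a)\le\theta$, and let $g_-$ be the negative part of $g$. Orthogonality of characters gives
\[
\sum g\ge-s,\qquad\sum g^2=m^2s-s^2,\qquad\sum g^3\ge-s^3,
\]
with sums over the nontrivial characters. It follows that
\[
\sum g_-\le2m^2\theta,\qquad\sum g_-^2\ge m^2(s-2\theta^2)\ge\frac{m^2s}{2},\qquad\sum g_-^3\le m^2(\theta^3+s\theta^2).
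\]
By Cauchy--Schwarz, $(\sum g_-^2)^2\le(\sum g_-)(\sum g_-^3)$. Since $s\ge4\theta$, we obtain $s^2/4\le2\theta^4+2s\theta^3\le\frac52s\theta^3$.
\end{proof}

\section{Comparison with prior constructions}\label{app:comparison}

\subsection{Determinants}

The determinant tensor in $(\C^r)^{\otimes r}$ is a standard example of a highly entangled tensor; see \cite{ZCH10,DeMa18}. It has injective norm $1$, by Hadamard's inequality, and squared Hilbert--Schmidt norm $r!$. Take $r=d^j$ and split each leg into $j$ legs of dimension $d$, which cannot increase the injective norm. The resulting tensor has order $p=jr$ and satisfies
\[
d^p\rho^2\le r^r/r!\le e^r=e^{O_d(p/\log p)}.
\]
Theorem \ref{thm:large-order} replaces this by $O(p^{1+\epsilon})$. The determinant has the advantage of being strongly explicit.

\subsection{Direct derandomization}

Theorem \ref{thm:bounds}a, applied to all legs with $k$ of order $p\log p$, recovers the random bound $d^p\rho^2=O_d(p\log p)$. Its running time is $N^{O_d(\log\log N)}$, where $N=d^p$. One can reach polynomial time by taking a plain tensor product of about $\log p$ such tensors of smaller order. Each factor then loses a power of $p$, and the resulting bound on the geometric entanglement is $p\log_2d-O_d(\log^2p)$. The auxiliary legs in Lemma \ref{lem:block} reduce the loss per factor to a constant.

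\subsection{Spectral certificates}

Suppose an upper bound $\nu(T)\ge\inj{T}$ is invariant under complex conjugation and submultiplicative under Kronecker products. Examples are the norms of flattenings, and the bound obtained from Cauchy--Schwarz on one leg followed by a partial transposition, as in \cite{Mon13}. For an $n\times n\times n$ tensor, evaluate $T\otimes\overline T$ on three maximally entangled vectors, following \cite{HW08,ZCH10}. This gives
\[
\nu(T)^2\ge\inj{T\otimes\overline T}\ge n^{-3/2}\hs{T}^2.
\]
So such a certificate is at least $n^{3/4}$ on every sign tensor. The best certificate of this kind is $\inj{T\otimes\overline T}^{1/2}$ itself \cite{GYZ26}.

Theorem \ref{thm:bounds}b escapes this barrier because its hypothesis is not preserved by products. The set $A$ of Section \ref{sec:cubic} has character sums equal to $q-q^2$, so $A\times A$ has large positive character sums. Reaching $n^{1/2+o(1)}$ by an explicit construction remains open.

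\begin{thebibliography}{DFLW17}

\bibitem[AlSp16]{AlSp16} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem[AS17]{AS17} G. Aubrun and S. J. Szarek, \emph{Alice and Bob Meet Banach}, American Mathematical Society, 2017.

\bibitem[Bar02]{Bar02} A. Barvinok, Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits, \emph{Found. Comput. Math.} 2 (2002).

\bibitem[CK86]{CK86} R. Calderbank and W. M. Kantor, The geometry of two-weight codes, \emph{Bull. London Math. Soc.} 18 (1986).

\bibitem[Del73]{Del73} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem[DeMa18]{DeMa18} H. Derksen and V. Makam, Highly entangled tensors, arXiv:1803.09788.

\bibitem[DFLW17]{DFLW17} H. Derksen, S. Friedland, L.-H. Lim and L. Wang, Theoretical and computational aspects of entanglement, arXiv:1705.07160.

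\bibitem[DM26]{DM26} S. Dartois and B. McKenna, A moment-based approach to the injective norm of random tensors, arXiv:2603.01342.

\bibitem[ES73]{ES73} P. Erd\H{o}s and J. L. Selfridge, On a combinatorial game, \emph{J. Combin. Theory Ser. A} 14 (1973).

\bibitem[FW95]{FW95} J. Friedman and A. Wigderson, On the second eigenvalue of hypergraphs, \emph{Combinatorica} 15 (1995).

\bibitem[GFE09]{GFE09} D. Gross, S. T. Flammia and J. Eisert, Most quantum states are too entangled to be useful as computational resources, \emph{Phys. Rev. Lett.} 102 (2009), 190501.

\bibitem[GNW21]{GNW21} D. Gross, S. Nezami and M. Walter, Schur--Weyl duality for the Clifford group with applications, \emph{Comm. Math. Phys.} 385 (2021).

\bibitem[GYZ26]{GYZ26} N. Guo, P. Yao and H. Zhou, Exact multiplicativity under conjugate pairing: QMA($k$) parallel repetition, channel norms, and entanglement, arXiv:2612.47141.

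\bibitem[Har13]{Har13} A. W. Harrow, The church of the symmetric subspace, arXiv:1308.6595.

\bibitem[HL13]{HL13} C. J. Hillar and L.-H. Lim, Most tensor problems are NP-hard, \emph{J. ACM} 60 (2013).

\bibitem[HLW06]{HLW06} P. Hayden, D. W. Leung and A. Winter, Aspects of generic entanglement, \emph{Comm. Math. Phys.} 265 (2006).

\bibitem[HSS15]{HSS15} S. B. Hopkins, J. Shi and D. Steurer, Tensor principal component analysis via sum-of-squares proofs, \emph{Proc. COLT}, 2015.

\bibitem[HW08]{HW08} P. Hayden and A. Winter, Counterexamples to the maximal $p$-norm multiplicativity conjecture for all $p>1$, \emph{Comm. Math. Phys.} 284 (2008).

\bibitem[Low09]{Low09} R. A. Low, Large deviation bounds for $k$-designs, \emph{Proc. R. Soc. A} 465 (2009).

\bibitem[Mon13]{Mon13} A. Montanaro, Weak multiplicativity for random quantum channels, \emph{Comm. Math. Phys.} 319 (2013).

\bibitem[Rud59]{Rud59} W. Rudin, Some theorems on Fourier coefficients, \emph{Proc. Amer. Math. Soc.} 10 (1959).

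\bibitem[Sho90]{Sho90} V. Shoup, New algorithms for finding irreducible polynomials over finite fields, \emph{Math. Comp.} 54 (1990).

\bibitem[SL97]{SL97} P. Shor and R. Laflamme, Quantum analog of the MacWilliams identities for classical coding theory, \emph{Phys. Rev. Lett.} 78 (1997).

\bibitem[WG03]{WG03} T.-C. Wei and P. M. Goldbart, Geometric measure of entanglement and applications to bipartite and multipartite quantum states, \emph{Phys. Rev. A} 68 (2003), 042307.

\bibitem[ZCH10]{ZCH10} H. Zhu, L. Chen and M. Hayashi, Additivity and non-additivity of multipartite entanglement measures, \emph{New J. Phys.} 12 (2010), 083002.

\end{thebibliography}

\end{document}
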